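\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example}

\DeclareMathOperator{\Perm}{Perm}
\DeclareMathOperator{\CT}{CT}
\newcommand{\GP}{\mathrm{GPerm}^{[p]}}
\newcommand{\F}{\mathbb{F}}

\title{A Short Proof of the Feynman Symmetries\\ of the Extended Graph Permanent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Feynman period of a $\phi^4$ graph is unchanged by the choice of decompletion, by the Schnetz twist and by planar duality, and it factors over two-vertex cuts. Crump proved the same four properties for the extended graph permanent, a sequence of residues modulo primes. We give a short, self-contained proof of this theorem, signs included. Expanding the permanent by columns and by rows shows that its residue modulo $p$ is a Feynman integral over $\F_p$, in position space and in momentum space respectively. Each of the four properties then comes from one change of variables.
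\end{abstract}

\section{Introduction}

\subsection{Background}

Deleting a vertex from a $4$-regular graph gives a $4$-point graph of $\phi^4$ theory. If this graph has no subdivergences, its Feynman integral determines a real number, the \emph{period}. Periods are hard to evaluate, so one looks for combinatorial invariants that obey the same identities. Crump, DeVos and Yeats \cite{CDY} found such an invariant in the permanent of a stacked incidence matrix. Crump \cite{Cthesis,Cpaper} enlarged it to an infinite sequence of residues, the \emph{extended graph permanent}.

\subsection{Four operations on graphs}\label{operations}

The period identities in question are Theorems 2.7, 2.10, 2.11 and 2.13 of Schnetz \cite{Sch}; see also \cite{BK}. We need only the graph operations behind them. Graphs may have parallel edges. As in \cite{Cthesis}, regular graphs are taken to be loopless, since a loop makes all the permanents below vanish.

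A \emph{decompletion} of a regular graph $\Gamma$ is a graph $\Gamma-v$ with $v\in V(\Gamma)$.

Suppose that $E(\Gamma)=L\sqcup R$, and that every vertex meeting both $L$ and $R$ is among four distinct vertices $v_1,v_2,v_3,v_4$. The \emph{Schnetz twist} reattaches the edges of $R$ according to the permutation $(v_1\,v_2)(v_3\,v_4)$. The new graph is required to be regular of the same degree.

The \emph{planar dual} of a connected plane graph $G$ is written $G^*$.

Finally, suppose that $G$ is the union of edge-disjoint subgraphs $H_1$ and $H_2$ that share exactly two vertices $u$ and $w$. Let $G_i$ be $H_i$ together with a new edge $uw$. We say that $G$ \emph{splits} into $G_1$ and $G_2$ at this two-vertex cut.

\subsection{Outline of the paper}

Our aim is the following result, the main theorem of \cite{Cthesis} (stated there in Section~1.3).

\begin{theorem*}[Crump]
Let $\Gamma$ be a $4$-regular graph and $G$ a decompletion of $\Gamma$.
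\begin{itemize}
\item All decompletions of $\Gamma$ have the same extended graph permanent (Theorem~\ref{completion}).
\item A Schnetz twist of $\Gamma$ does not change this common value (Theorem~\ref{twist}).
\item If $G$ has a planar dual $G^*$, the extended graph permanents of $G$ and $G^*$ agree (Theorem~\ref{dual}).
\item If $G$ splits into $4$-point $\phi^4$ graphs $G_1$ and $G_2$, its extended graph permanent is minus the termwise product of theirs (Theorem~\ref{product}).
\end{itemize}
\end{theorem*}

We prove each part in the generality reached in \cite{Cthesis,Cpaper}. The first two hold for regular graphs of any degree, and the last two need only an edge count in place of regularity.

The proof in \cite{Cthesis,Cpaper}, which builds on \cite{CDY}, works with the matrices. It develops row reduction for permanents modulo $p$, and deduces that the row deleted from the incidence matrix is immaterial. It treats decompletion and the twist by counting tagged edges. Duality uses total unimodularity, the standard representation of the dual matroid and cofactor expansion, and the product formula uses further cofactor expansions of block matrices. A second approach, by Panzer and Yeats \cite{PY}, proves the four identities for the Martin invariant and shows that this invariant determines the square of each residue. That method also applies to the $c_2$ invariant, but for the permanent it leaves a sign open at every prime.

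The present proof uses none of these tools. In Section~\ref{egp}, two elementary lemmas turn the permanent into a sum over $\F_p$ and into a constant term. In Section~\ref{invariance} we change variables in these expressions.

The ingredients have the following sources. Both lemmas are standard. Versions of them appear in \cite[Section~8.1]{Cthesis}, where, following a suggestion of Brown, they are used to write the invariant as a point count; they play no part in the invariance proofs there. The polynomial $P_G$ below is the graph polynomial studied by Alon and Tarsi \cite{AT}. Feynman sums over finite fields, with other propagators, are used for the flow polynomial in \cite{LKM}. Our changes of variables imitate those made for the period in \cite{Sch}. For decompletion and the twist they are an algebraic form of the tag reversal of \cite{CDY}, in which nothing has to be counted. What we add is the use of Propositions~\ref{position}, \ref{momentum} and~\ref{constant} to derive the whole theorem.

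\section{The Extended Graph Permanent}\label{egp}

\subsection{Permanents, coefficients and sums}

The permanent of a square matrix $B$ is $\Perm(B)=\sum_\sigma\prod_i B_{i,\sigma(i)}$, summed over all permutations. We write $\mathbf 1_{a\times b}\otimes A$ for the matrix in which each row of $A$ is repeated $a$ times and each column $b$ times. For a polynomial $F$ in $x_1,\dots,x_N$, we write $[x^a]F$ for the coefficient of $x_1^a\cdots x_N^a$.

\begin{lemma}\label{expand}
Let $A$ be an $r\times m$ matrix and let $ar=bm$. Then
\[
\Perm(\mathbf 1_{a\times b}\otimes A)
= a!^{\,r}\,[x^a]\prod_{j=1}^m (A^Tx)_j^{\,b}
= b!^{\,m}\,[y^b]\prod_{i=1}^r (Ay)_i^{\,a}.
\]
\end{lemma}

\begin{proof}
The first product has one linear factor for each column of $\mathbf 1_{a\times b}\otimes A$. A term of its expansion assigns a row of $A$ to each of these columns, and $[x^a]$ keeps the assignments that use every row $a$ times. Each such assignment comes from exactly $a!^{\,r}$ terms of the permanent, one for each way of distributing the $a$ copies of every row. Transposing gives the second formula.
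\end{proof}

The next lemma is the usual step in the proof of the Chevalley--Warning theorem \cite{Ax}.

\begin{lemma}\label{sum}
If $F\in\F_p[x_1,\dots,x_N]$ has degree at most $N(p-1)$, then
\[
\sum_{x\in\F_p^N}F(x)=(-1)^N[x^{p-1}]F .
\]
\end{lemma}

\begin{proof}
The sum $\sum_{s\in\F_p}s^j$ is $0$ for $0\le j<p-1$ and is $-1$ for $j=p-1$. Every monomial of $F$ other than $x_1^{p-1}\cdots x_N^{p-1}$ has an exponent below $p-1$, and so sums to zero.
\end{proof}

\subsection{The invariant and its sign ambiguity}

Let $G$ be a graph with $r+1$ vertices and $m$ edges, where $r,m\ge1$. Orient each edge $e$ from a tail $t(e)$ to a head $h(e)$, and choose a \emph{special vertex} $w$. In the signed incidence matrix, column $e$ has $1$ in row $h(e)$ and $-1$ in row $t(e)$, and is zero if $e$ is a loop. Deleting row $w$ leaves an $r\times m$ matrix $M$.

\begin{definition}[{\cite[Section~5.2]{Cthesis}}]
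Call a prime $p$ \emph{admissible} for $G$ if
\[
n=\frac{(p-1)\,r}{m}
\]
is an integer, and in that case put
\[
\GP(G)=\Perm\bigl(\mathbf 1_{(p-1)\times n}\otimes M\bigr)\in\F_p .
\]
The \emph{extended graph permanent} of $G$ is the sequence of these residues over all admissible primes.
\end{definition}

The letters $r,m,n$ keep this meaning throughout. A $4$-point $\phi^4$ graph has $m=2r$, so its admissible primes are the odd primes $p=2n+1$.

Reversing an edge multiplies $\GP(G)$ by $(-1)^n$. As in \cite[Section~5.4]{Cthesis}, an identity between extended graph permanents therefore means that the residues agree for suitable orientations, \emph{chosen once for all primes}. Below, $\pm$ always denotes a sign that does not depend on $p$, so that a factor $(\pm1)^n$ is harmless.

\subsection{Interpretation as a Feynman sum}

Give each vertex $u$ a variable $x_u$, and let
\[
P_G(x)=\prod_{e\in E(G)}\bigl(x_{h(e)}-x_{t(e)}\bigr).
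\]

\begin{proposition}[Position space]\label{position}
For every admissible prime,
\[
\GP(G)=(-1)^r\,[x^{p-1}]\bigl(P_G^{\,n}\big|_{x_w=0}\bigr)
=\sum_{\substack{x\colon V(G)\to\F_p\\ x_w=0}}P_G(x)^n .
\]
This value does not depend on the special vertex $w$.
\end{proposition}

\begin{proof}
With $x_w=0$ we have $(M^Tx)_e=x_{h(e)}-x_{t(e)}$. The first equality is thus Lemma~\ref{expand} together with Wilson's theorem $(p-1)!=-1$. The second is Lemma~\ref{sum}, since $mn=r(p-1)$. Subtracting $x_{w'}$ from all coordinates preserves $P_G$, and turns the sum for $w$ into the sum for any other vertex $w'$.
\end{proof}

\begin{example}
Take $G=K_4$ and $p=5$, so $n=2$. The nonzero terms come from the $24$ injective maps $x$ with $x_w=0$. The image of each is a translate of $\{0,1,2,3\}$, so each term equals $(1\cdot1\cdot1\cdot2\cdot2\cdot3)^2=-1$. The total is $-24=1$, the value listed in \cite[Appendix~A]{Cthesis}.
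\end{example}

A \emph{flow} is a vector $y\in\F_p^{E(G)}$ with equal inflow and outflow at every vertex. This is equivalent to $My=0$, because the rows of the full incidence matrix sum to zero.

\begin{proposition}[Momentum space]\label{momentum}
If $m>r$, then for every admissible prime,
\[
\GP(G)=(-1)^{m-r}\,n!^{\,m}\sum_{y\text{ a flow}}\ \prod_{e}y_e^{\,p-1-n}.
\]
\end{proposition}

\begin{proof}
By Fermat's little theorem, the sum over flows equals
\[
\sum_{y\in\F_p^{E(G)}}\ \prod_e y_e^{\,p-1-n}\prod_{u\ne w}\bigl(1-(My)_u^{p-1}\bigr).
\]
The summand has degree at most $m(p-1-n)+r(p-1)=m(p-1)$, and this degree is reached only by taking $-(My)_u^{p-1}$ from every bracket. By Lemma~\ref{sum} the sum is therefore $(-1)^{m+r}[y^n]\prod_{u\neq w}(My)_u^{p-1}$. Now apply the second formula of Lemma~\ref{expand}.
\end{proof}

\subsection{Interpretation as a constant term}

For a decompletion we can treat the deleted vertex and the special vertex alike, by placing them at $\infty$ and $0$ on the projective line. Let $\Gamma$ be an oriented $d$-regular graph with $r+2$ vertices. Every decompletion has $dr/2$ edges, so all decompletions have the same admissible primes, and $dn=2(p-1)$. Given distinct vertices $v$ and $w$, define vectors
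\[
X_v=(1,0),\qquad X_w=(0,1),\qquad X_u=(z_u,\,1/z_u)\quad\text{for }u\ne v,w,
\]
and a Laurent polynomial in the variables $z_u$,
\[
W_{\Gamma,v,w}=\prod_{e\in E(\Gamma)}\det\bigl(X_{h(e)},X_{t(e)}\bigr).
\]
We write $\CT$ for the constant term.

\begin{proposition}\label{constant}
For every admissible prime, $\GP(\Gamma-v)=(\pm1)^n(-1)^r\CT\bigl(W_{\Gamma,v,w}^{\,n}\bigr)$.
\end{proposition}

\begin{proof}
For each $u\ne v,w$ multiply $X_u$ by $z_u$. This multiplies $W_{\Gamma,v,w}$ by $\prod_u z_u^d$. Every vertex $u\neq v$ now carries the vector $(x_u,1)$, where $x_w=0$ and $x_u=z_u^2$ otherwise. An edge at $v$ contributes $\pm1$, and any other edge contributes $x_{h(e)}-x_{t(e)}$. Hence
\[
W_{\Gamma,v,w}^{\,n}=(\pm1)^n\,\frac{P_{\Gamma-v}(x)^n}{\prod_{u\ne v,w}x_u^{p-1}},
\]
and the claim is the first equality of Proposition~\ref{position}.
\end{proof}

\section{Invariance Under the Four Operations}\label{invariance}

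\subsection{Decompletion}

\begin{theorem}\label{completion}
Any two decompletions $\Gamma-v$ and $\Gamma-w$ of a regular graph have equal extended graph permanents.
\end{theorem}

\begin{proof}
Exchange the two coordinates of every vector. This negates each determinant, swaps $X_v$ with $X_w$, and inverts each $z_u$. So $W_{\Gamma,v,w}(z)=\pm W_{\Gamma,w,v}(1/z)$. Inverting the variables preserves constant terms, and Proposition~\ref{constant} gives the result.
\end{proof}

\subsection{The twist}

\begin{theorem}\label{twist}
If $d$-regular graphs $\Gamma$ and $\Gamma'$ differ by a Schnetz twist, then all their decompletions have equal extended graph permanents.
\end{theorem}

\begin{proof}
Use the notation of Section~\ref{operations}. By Theorem~\ref{completion} we may take $v=v_4$ and $w=v_3$ in both graphs. Put $c=z_{v_1}z_{v_2}$. The linear map $(\alpha,\beta)\mapsto(c\beta,\alpha/c)$ has determinant $-1$ and acts by
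\[
X_{v_1}\leftrightarrow X_{v_2},\qquad
X_{v_3}\mapsto c\,X_{v_4},\qquad
X_{v_4}\mapsto c^{-1}X_{v_3},\qquad
(z_u,1/z_u)\mapsto(c/z_u,\,z_u/c).
\]
Apply it to both vectors in each factor of $W_{\Gamma,v,w}$ that belongs to an edge of $R$. Since both graphs are $d$-regular, $v_3$ and $v_4$ meet equally many edges of $R$, so the scalars $c$ and $c^{-1}$ cancel. We obtain
\[
(-1)^{|R|}\,W_{\Gamma,v,w}=\sigma\bigl(W_{\Gamma',v,w}\bigr),
\]
where $\sigma$ substitutes $c/z_u$ for $z_u$ at each vertex $u\notin\{v_1,v_2,v_3,v_4\}$ that meets $R$. (These variables do not occur in the factors from $L$.) The substitution $\sigma$ is an involution on Laurent monomials and fixes $1$, so it preserves constant terms. Take $n$th powers and apply Proposition~\ref{constant}.
\end{proof}

\subsection{Planar duality}

\begin{theorem}\label{dual}
Let $G$ be a connected plane graph with $m>r$. Orient each edge of $G^*$ to cross the corresponding edge of $G$ from right to left. Then $G$ and $G^*$ have the same admissible primes, and
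\[
\GP(G)=(-1)^{m-r}\,n!^{\,m}\,\GP(G^*).
\]
If $m=2r$, the extended graph permanents of $G$ and $G^*$ are equal.
\end{theorem}

\begin{proof}
By Euler's formula $G^*$ has $m-r+1$ vertices. Its exponent is therefore $p-1-n$ in place of $n$, and the admissible primes agree.

Given $x\colon V(G^*)\to\F_p$ vanishing at the special vertex of $G^*$, put $y_e=x_{h(e^*)}-x_{t(e^*)}$. These differences telescope around each vertex of $G$, so $y$ is a flow on $G$. The linear map $x\mapsto y$ is injective because $G^*$ is connected. It is onto because the flows of the connected graph $G$ form a space of dimension $m-r$. Thus the sum in Proposition~\ref{momentum} for $G$ is the sum in Proposition~\ref{position} for $G^*$, which proves the formula.

If $m=2r$, then $p=2n+1$ and $-1=(2n)!=(-1)^n\,n!^2$ in $\F_p$. The factor in the formula is then $(-n!^2)^r=(-1)^{nr}$, and reversing $r$ edges removes it for all primes at once.
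\end{proof}

\subsection{Two-vertex cuts}

\begin{theorem}\label{product}
Suppose that $G$ splits into $G_1$ and $G_2$, where $|E(G_i)|=2|V(G_i)|-2$ for $i=1,2$. Orient both new edges from $w$ to $u$, and all other edges as in $G$. Then for every odd prime $p$,
\[
\GP(G)=-\GP(G_1)\,\GP(G_2).
\]
\end{theorem}

\begin{proof}
The hypothesis gives $|E(G)|=2|V(G)|-2$, so $p=2n+1$ for all three graphs. For $s\in\F_p$, let $f_i(s)$ be the sum of $P_{H_i}(x)^n$ over all $x\colon V(H_i)\to\F_p$ with $x_w=0$ and $x_u=s$. The graph $H_i$ has an odd number of edges, and $\lambda^{2n}=1$ for $\lambda\in\F_p^\times$. Rescaling $x$ by $\lambda$ therefore gives $f_i(\lambda s)=\lambda^nf_i(s)$. Choosing $\lambda$ with $\lambda^n=-1$ shows that $f_i(0)=0$, so $f_i(s)=s^nf_i(1)$ for all $s$. Since $\sum_s s^{2n}=-1$, Proposition~\ref{position} gives
\[
\GP(G_i)=\sum_s s^nf_i(s)=-f_i(1),\qquad
\GP(G)=\sum_s f_1(s)f_2(s)=-f_1(1)f_2(1).\qedhere
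\]
\end{proof}

This completes the proof of the theorem in the introduction.

\section{Conclusion}

Proposition~\ref{position} accounts for the resemblance between the two invariants. In position space, the period of a $\phi^4$ graph is an integral of $\prod_e\|x_{h(e)}-x_{t(e)}\|^{-2}$ over positions of the vertices in $\mathbb R^4$ \cite{Sch}. For $p=2n+1$, the power $s^n$ is the Legendre symbol of $s$. So $\GP$ is the same kind of expression, with $\F_p$ in place of $\mathbb R^4$ and the Legendre symbol as propagator.

Other changes of variables give other identities. For instance, a \emph{Whitney flip} of $G=H_1\cup H_2$ reattaches $H_2$ with $u$ and $w$ exchanged. The reflection $x_a\mapsto x_u+x_w-x_a$ on the vertices $a$ of $H_2$ swaps the values at $u$ and $w$ and negates every edge difference in $H_2$. By Proposition~\ref{position}, the flip multiplies $\GP(G)$ by $(-1)^{n|E(H_2)|}$, so it preserves the extended graph permanent of any graph. This was conjectured in \cite[Section~6.4]{Cthesis}. Crump's further conjecture, that equal periods always force equal extended graph permanents, is not settled by our argument.

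\end{document}
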